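\documentclass[10pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cuspedthm}{Theorem \ref{T:cusped}}
\newtheorem*{linkthm}{Theorem \ref{T:link}}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}

\title{Systoles and Dehn surgery: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lakeland and Leininger bounded the systole length of a hyperbolic link complement in a closed $3$--manifold $M$ by an explicit function of the volume of $M$. We give a short proof of their theorem, by showing that the usual embedded ball argument for closed manifolds survives in the presence of cusps if one averages over the center of the ball. The same proof lowers the growth rate of their bounds from $\frac43 \log V$ to $\log V$.
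\end{abstract}

\section{Introduction}

The \emph{systole length} $\sys(N)$ of a hyperbolic $3$--manifold $N$ is the least length of a closed geodesic in $N$. If $N$ is closed, then a ball of radius $\sys(N)/2$ embeds in it, and comparing volumes gives $\sys(N) \leq \log \vol(N) + O(1)$. If $N$ has cusps, such a ball need not embed, because of short loops that run around the cusps.

We are interested in cusped manifolds of the form $M \setminus L$, where $M$ is a closed orientable $3$--manifold and $L$ is a \emph{hyperbolic link}, meaning that its complement carries a complete hyperbolic metric of finite volume. The first bound independent of $L$ appeared in \cite{AR}.

\begin{thm}[Adams--Reid]
Suppose that the closed orientable $3$--manifold $M$ has no negatively curved metric. Then $\sys(M \setminus L) \leq 7.35534\ldots$ for all hyperbolic links $L \subset M$.
\end{thm}

This was extended to arbitrary $M$ in \cite[Theorem 1.2]{LL}. Write $\vol(M)$ for the hyperbolic volume of $M$, taken to be $0$ when $M$ is not hyperbolic. Let $V_0$ be the volume of the regular ideal tetrahedron, and let $C_0 = \sqrt3/(2V_0) = 0.853\ldots$.

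\begin{thm}[Lakeland--Leininger]\label{T:link}
Let $M$ be a closed orientable $3$--manifold with $\vol(M) = V$. Every hyperbolic link $L \subset M$ satisfies
\[ \sys(M \setminus L) \leq \log\left( \left( \sqrt2 (C_0V)^{2/3} + 4\pi^2 \right)^2 + 8 \right). \]
\end{thm}

The purpose of this note is to give a simpler proof of Theorem \ref{T:link}. Most of the work in \cite{LL} goes into a systole--volume inequality for cusped manifolds. It rests on a three-case study of isometric spheres, the B\"or\"oczky--Meyerhoff bound on cusp density, and an optimization over the waist size of a cusp. A second optimization then brings in the Dehn filling estimate of Futer, Kalfagianni and Purcell \cite{FKP}. Ghosh \cite{Ghosh} follows the same plan for the $n$th shortest geodesic.

We go back to the ball instead. A trace computation of Adams and Reid shows that a large systole forces all the cusps to be wide. We show that wide cusps, on average, cut off less than two thirds of a ball of radius roughly $\sys(N)/2$. This bounds the volume from below, and Theorem \ref{T:link} follows by substituting into the estimate of \cite{FKP}. That estimate, with the Geometrization Theorem behind it, is the only result we quote beyond textbook hyperbolic geometry. The case analysis, the density bound and both optimizations are no longer needed, and the inequality for cusped manifolds comes out stronger:

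\begin{thm}\label{T:cusped}
Let $N$ be an orientable, non-compact hyperbolic $3$--manifold of finite volume $V$. Then
\[ \sys(N) \leq \max\{ \log 1302,\ \log(3V+6) \}. \]
\end{thm}

Here $\log 1302 = 7.17\ldots$, and the second term takes over at $V = 432$. So this implies the bound $\max\{7.35534\ldots, \log(2(C_0V)^{4/3}+8)\}$ of \cite[Theorem 1.3]{LL}. As far as we know, the latter had the best growth rate available; see \cite{Murillo, Sabourau}. The inequalities of Gendulphe \cite{Gendulphe} and Sabourau \cite{Sabourau} are optimal for the smallest manifolds, but grow like $2\log V$. Theorem \ref{T:cusped} gives the same rate as the ball argument does for closed manifolds. For surfaces, the corresponding bound $2\log g + O(1)$ in genus $g \geq 1$ is also known to persist when cusps are allowed; see Fanoni and Parlier \cite{FP}.

Section \ref{S:prelim} lists the standard facts that we use. The ball argument and Theorem \ref{T:cusped} occupy Section \ref{S:systole}. In Section \ref{S:links} we deduce Theorem \ref{T:link}, together with a version of it that grows like $\log V$.

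\section{Preliminaries}\label{S:prelim}

General background can be found in \cite{BP}. We work in the upper half-space $\HH^3 = \{(z,t) : z \in \CC,\ t>0\}$, whose volume element is $t^{-3}$ times the Euclidean one. We call $t$ the \emph{height} of $(z,t)$, and $|z-z'|$ the \emph{horizontal distance} from $(z,t)$ to $(z',t')$.

The ball of radius $R$ about $(z,t)$ is the Euclidean ball with center $(z,t\cosh R)$ and radius $t \sinh R$. Its volume is
\[ v_R = 2\pi(\sinh R\cosh R - R). \]
A geodesic ray that leaves $(z,t)$ at an angle $\theta>0$ to the upward vertical stays within horizontal distance $t\cot(\theta/2)$ of $(z,t)$, this being the distance from $z$ to the endpoint of the ray. The directions within angle $\theta$ of a given one make up a proportion $\sin^2(\theta/2)$ of all directions.

Let $N = \HH^3/\Gamma$ be non-compact and of finite volume, with $\Gamma < \pslc$ discrete and torsion-free. Every nontrivial element of $\Gamma$ is parabolic, with trace $\pm 2$, or loxodromic. A loxodromic element $\gamma$ moves every point by at least its translation length $l \geq \sys(N)$. Its eigenvalues have moduli $e^{\pm l/2}$, so $|\tr\gamma| \geq e^{l/2} - e^{-l/2}$. Squaring, we get
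\begin{equation}\label{E:trace}
e^{\sys(N)} < |\tr\gamma|^2 + 2 \qquad \text{for all } \gamma \in \Gamma \text{ with } \tr\gamma \neq \pm2.
\end{equation}

The cusps of $N$ correspond to the finitely many $\Gamma$--orbits of parabolic fixed points. If such a point $p$ is placed at $\infty$, its stabilizer $\Gamma_p$ becomes a rank two lattice of horizontal translations. A $\Gamma$--invariant family of disjoint horoballs, one at each parabolic fixed point, projects to disjoint \emph{cusp neighborhoods} $P_1,\dots,P_k \subset N$. Each $\partial P_i$ is a flat torus of area $2\vol(P_i)$, so
\begin{equation}\label{E:area}
\sum_i \area(\partial P_i) \leq 2\vol(N).
\end{equation}
A \emph{slope} on $\partial P_i$ is an isotopy class of essential simple closed curves, and its \emph{length} is that of a geodesic representative on this flat torus.

\section{Systole Bounds}\label{S:systole}

Let $N = \HH^3/\Gamma$ be as above. We normalize all the cusps to have the same width.

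\medskip

\noindent{\bf Definition.} Fix $w>0$. For each parabolic fixed point $p$, let $H_p$ be the closed horoball at $p$ on whose boundary the shortest nontrivial translation in $\Gamma_p$ has length $w$. For $x \in \HH^3$, let $t_p(x)$ be the height of $x$ in coordinates where $H_p = \{t \geq 1\}$. Thus $\gamma H_p = H_{\gamma p}$ and $t_{\gamma p}(\gamma x) = t_p(x)$ for $\gamma \in \Gamma$.

\medskip

The first lemma is the argument of Adams and Reid \cite{AR}, put in contrapositive form.

\begin{lem}\label{L:disjoint}
If $w \geq 6$ and $\sys(N) \geq \log(w^4+6)$, then the horoballs $H_p$ are pairwise disjoint. They therefore project to disjoint cusp neighborhoods $P_1,\dots,P_k$ on which every slope has length at least $w$.
\end{lem}

\begin{proof}
Suppose that two of them meet. Choose coordinates in which these are $H_\infty = \{t\geq1\}$ and $H_0$, the latter of Euclidean diameter $\delta \geq 1$. The isometry $z \mapsto 1/z$ carries $H_0$ to $\{t \geq 1/\delta\}$. Hence $\Gamma$ contains elements
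\[ \alpha = \begin{pmatrix} 1 & a \\ 0 & 1\end{pmatrix}, \qquad \beta = \begin{pmatrix} 1 & 0 \\ b & 1 \end{pmatrix}, \qquad |a| = w, \quad |b| = w/\delta \leq w. \]
Inverting $\beta$ if necessary, assume that $\mathrm{Re}(ab) \leq 0$. Then $|\tr \alpha\beta|^2 = |2+ab|^2 \leq w^4+4$, so \eqref{E:trace} forces $2+ab = \pm2$. As $ab \neq 0$, we have $ab = -4$. But now $\tr\alpha\beta^{-1} = 6$, which contradicts \eqref{E:trace}.
\end{proof}

Both theorems will follow from the next estimate.

\begin{prop}\label{P:volume}
If $w \geq 6$ and $\sys(N) \geq \log(w^4+6)$, then $\vol(N) > w^4/3$.
\end{prop}

\begin{proof}
Put $s = w^2/2 \geq 18$, and define $R$ by $\sinh R = s$. Then $e^{2R} < 2\cosh 2R = w^4+2$, so $2R < \sys(N)$. Also $v_R > 2\pi(s^2-s) > 4s^2 = w^4$. It is therefore enough to show that $\vol(N) > v_R/3$.

Consider a ball of radius $R$ about a point at height $t$. Let $f(t)$ be the proportion of its volume that lies at horizontal distance more than $w/2$ from that point. The Euclidean radius of the ball is $tw^2/2$, so $f(t) = 0$ for $t \leq 1/w$. A ray from the center at angle $\theta$ to the upward vertical can exceed horizontal distance $w/2$ only if $\tan(\theta/2) < 2t/w$, that is, only if $\sin^2(\theta/2) < 4t^2/(4t^2+w^2)$. Hence
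\begin{equation}\label{E:f}
f(t) \leq \frac{4t^2}{4t^2+w^2}.
\end{equation}

Now let $B$ be the ball of radius $R$ about a point $x \in \HH^3$. Let $D$ be the Dirichlet domain of $\Gamma$ centered at $x$, so that $\vol(D) = \vol(N)$. If $y \in B \setminus D$, then $d(y,\gamma x) < d(y,x) \leq R$ for some $\gamma \in \Gamma$. This $\gamma$ moves $x$ by less than $2R < \sys(N)$, so it is parabolic, say with fixed point $p$. In coordinates where $H_p = \{t \geq 1\}$, the points $x$ and $\gamma x$ have the same height $t_p(x)$ and are at horizontal distance at least $w$. Since $y$ lies beyond the vertical plane bisecting them, its horizontal distance from $x$ exceeds $w/2$. Each $p$ thus accounts for a proportion at most $f(t_p(x))$ of $B$, and so
\begin{equation}\label{E:dirichlet}
\vol(N) \geq \vol(B \cap D) \geq (1-F(x))\,v_R, \qquad \text{where } F(x) = \sum_p f(t_p(x)).
\end{equation}

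The function $F$ is $\Gamma$--invariant, and we average it over $N$. The orbit of $p$ is indexed by the cosets of $\Gamma_p$, so its contribution to $\int_N F$ is the integral of $f \circ t_p$ over $\HH^3/\Gamma_p = \partial P_i \times (0,\infty)$. Here $P_i$ is the corresponding cusp neighborhood from Lemma \ref{L:disjoint}. By \eqref{E:area} and \eqref{E:f},
\[ \frac{1}{\vol(N)}\int_N F \;=\; \frac{\sum_i \area(\partial P_i)}{\vol(N)} \int_0^\infty f(t)\,\frac{dt}{t^3} \;\leq\; 2\int_{1/w}^\infty \frac{4\,dt}{t(4t^2+w^2)} \;=\; \frac{2\log(1+s^2)}{s}. \]
The last expression decreases for $s \geq 18$, so it is at most $\frac19\log 325 < \frac23$. Hence $F(x) < \frac23$ for some $x$, and \eqref{E:dirichlet} gives $\vol(N) > v_R/3$.
\end{proof}

The evaluation of $\int_N F$ is the classical unfolding of a sum over cusps, familiar from the Rankin--Selberg method.

\begin{cuspedthm}
Let $N$ be an orientable, non-compact hyperbolic $3$--manifold of finite volume $V$. Then $\sys(N) \leq \max\{ \log 1302,\ \log(3V+6) \}$.
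\end{cuspedthm}

\begin{proof}
If $\sys(N) > \log 1302 = \log(6^4+6)$, write $\sys(N) = \log(w^4+6)$ with $w>6$. Then $w^4 < 3V$ by Proposition \ref{P:volume}.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{T:link} will use only the weaker conclusion $\vol(N) > \frac34w^3$. This much can also be read off, without any averaging, from the lattice of traces considered in \cite{LL} (see also \cite{Sabourau}). Enlarge $P_1$, ignoring the other cusps, until it touches itself. Let $v$ be its volume and $\ell \geq w$ its least slope length. A disk of diameter $\ell$ embeds in its boundary torus, which has area $2v$, so $\ell^2 \leq 3v$. Lift the cusp to $\{t\geq1\}$, with translation lattice $\Lambda \ni \ell$. The tangency gives $\gamma \in \Gamma$ whose lower left entry $c$ has modulus $1$, and the elements of $\Gamma_\infty\gamma$ have traces $c\tau$, for $\tau \in c^{-1}\tr\gamma + \Lambda$. These $\tau$ lie in horizontal rows $2v/\ell$ apart, so two neighbors in some row satisfy $|\mathrm{Re}\,\tau| \leq \ell$ and $|\mathrm{Im}\,\tau| \leq v/\ell$. They differ by $\ell>4$, so one of the two traces is not $\pm2$. By \eqref{E:trace},
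\[ w^4 < \ell^2 + v^2/\ell^2 \leq 3v + v^2/w^2, \]
and since $w \geq 6$ this forces $v > \frac34w^3$.

\medskip

Lakeland and Leininger exhibit cusped manifolds with systole length at least $\frac23\log V - O(1)$, and ask whether a growth rate $\varepsilon \log V$ with $\varepsilon \in (\frac23,\frac43]$ can occur. Theorem \ref{T:cusped} excludes $\varepsilon>1$, and leaves the following.

\medskip

\noindent{\bf Question.} Can the coefficient of $\log V$ in Theorem \ref{T:cusped} be made smaller than $1$?

\section{Links in Manifolds}\label{S:links}

To pass from $M \setminus L$ to $M$ we use the following result. Its original statement assumes that the filled manifold satisfies the geometrization conjecture, which holds by the work of Perelman (see \cite{MT}).

\begin{thm}[\cite{FKP}, Theorem 1.1]\label{T:FKP}
Let $N$ be an orientable finite volume hyperbolic $3$--manifold, with disjoint neighborhoods $P_1,\dots,P_k$ of its cusps. Let $M$ be obtained by Dehn filling along one slope on each $\partial P_i$. If all these slopes have length at least $w>2\pi$, then $M$ is hyperbolic and
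\[ \vol(M) \geq \left(1 - \frac{4\pi^2}{w^2}\right)^{3/2}\vol(N). \]
\end{thm}

\begin{linkthm}
Let $M$ be a closed orientable $3$--manifold with $\vol(M) = V$. Every hyperbolic link $L \subset M$ satisfies
\[ \sys(M \setminus L) \leq \log\left( \left( \sqrt2 (C_0V)^{2/3} + 4\pi^2 \right)^2 + 8 \right). \]
\end{linkthm}

\begin{proof}
Let $N = M \setminus L$. There is nothing to prove if $\sys(N) \leq \log(16\pi^4+6)$, so write $\sys(N) = \log(w^4+6)$ with $w > 2\pi > 6$. The meridians of $L$ have length at least $w$ on the cusp neighborhoods of Lemma \ref{L:disjoint}. By Theorem \ref{T:FKP}, $M$ is hyperbolic and
\begin{equation}\label{E:filling}
V \geq (w^2-4\pi^2)^{3/2}\,\frac{\vol(N)}{w^3}.
\end{equation}
Proposition \ref{P:volume} gives $\vol(N)/w^3 > w/3 > \frac34$. Since $\frac43 < 2^{3/4}C_0 = 1.43\ldots$, we conclude that
\[ w^2 - 4\pi^2 \leq \left(\tfrac43V\right)^{2/3} \leq \sqrt2(C_0V)^{2/3}. \]
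Substituting this into $\sys(N) = \log(w^4+6)$ finishes the proof.
\end{proof}

Keeping the factor $w/3$ gives a better bound for large $V$. It shows that the asymptotic coefficient $\frac43$ in Theorem \ref{T:link} can be lowered to $1$, which answers a question in \cite[Section 4]{LL}.

\begin{cor}
With $M$, $V$ and $L$ as in Theorem \ref{T:link},
\[ \sys(M \setminus L) \leq \log\left( \left(\sqrt{3V} + 4\pi^2\right)^2 + 6 \right). \]
\end{cor}

\begin{proof}
As before, we may assume that $\sys(N) = \log(w^4+6)$ with $w>2\pi$. Then $\vol(N)/w^3 > w/3 > \frac13(w^2-4\pi^2)^{1/2}$, so \eqref{E:filling} gives $(w^2-4\pi^2)^2 < 3V$.
\end{proof}

\end{document}
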